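# CONSTRAINED TOPOLOGICAL GRAVITY HAS NO IRREDUCIBLE MODULI SPACE BEYOND GENUS TWO

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anselmi, Fré, Girardello and Soriani interpreted the correlators of twisted N=2 Liouville theory as intersection numbers on a submanifold of moduli space dual to the top Chern class $\lambda_g$ of the Hodge bundle. We prove that, over $\mathbb C$, an irreducible subvariety of the moduli space of stable curves representing a multiple of $\lambda_g$ exists if and only if $g\le2$. For $g\ge3$, every effective representative has a component inside the divisor of elliptic tails and another outside it. Its components through smooth curves can only be spaces of covers of a fixed elliptic curve, and one such component forces at least $\lfloor g/2\rfloor$ components in all. We also write $\lambda_g$ as a positive integral of pseudoeffective boundary classes, whose last term is the space of nodal spheres conjectured by those authors.

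## 1 Introduction

The correlators of a cohomological field theory are expected to be intersection numbers on an actual moduli space [2]. By twisting N=2 Liouville theory, Anselmi, Fré, Girardello and Soriani [1] arrived at the correlators

$$\langle\sigma_{d_1}\cdots\sigma_{d_s}\rangle_g=\int_{\overline{\mathcal M}_{g,s}}\lambda_g\,\psi_1^{d_1}\cdots\psi_s^{d_s},\qquad \lambda_i=c_i(\mathbb E),$$

where $\mathbb E$ is the bundle of holomorphic differentials. They read these as integrals over a *constrained moduli space* $\mathcal V_{g,s}$, a submanifold of codimension $g$ dual to $\lambda_g$. They conjectured that $\mathcal V_g$ can be taken to be the space of spheres with $g$ nodes. The numbers were later evaluated by Faber and Pandharipande [3]. In this paper we study the space.

We work over $\mathbb C$. Let $\Delta_0\subset\overline{\mathcal M}_g$ be the divisor of curves with a non-separating node, and $\Delta_k$ the divisor of curves with a node separating off genus $k$. A *constraint cycle* is an effective cycle $Z=\sum a_iZ_i$, with real $a_i>0$, that is numerically equivalent to $\lambda_g$.

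The closest earlier result is due to Keel and Sadun [4]. Motivated by a speculation of Faber and Pandharipande [5], they proved that for $g\ge3$ no complete subvariety of codimension $g$ avoids $\Delta_0$; see [6] for later bounds. Since $\lambda_g\cdot\Delta_0=0$, this excludes constraint cycles with no component in $\Delta_0$. It leaves open all cycles with such a component. That is where the conjecture of [1] places $\mathcal V_g$, and where the formulas for $\lambda_g$ of [7, 8] are supported. We treat arbitrary constraint cycles.

A *tail* is a smooth component meeting the rest of the curve in one point. For an elliptic curve $E$ and $d\ge2$, let $\mathcal H_g(E,d)\subset\overline{\mathcal M}_g$ be the closure of the locus of simply branched degree $d$ covers of $E$ that factor through no non-trivial isogeny. It is irreducible of dimension $2g-3$ [9].

**Theorem 1.** *Let $Z$ be a constraint cycle in genus $g\ge3$.*

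*i) $Z$ has a component contained in $\Delta_1$ and a component not contained in $\Delta_1$.*

*ii) Every component that meets $\mathcal M_g$ is one of the $\mathcal H_g(E,d)$.*

*iii) If some component meets $\mathcal M_g$, then for each $1\le k\le g-2$ there is a component whose general curve has a tail of genus $k$. In particular, $Z$ has at least $\lfloor g/2\rfloor$ components.*

**Corollary.** *For $g\ge1$, an irreducible subvariety of $\overline{\mathcal M}_{g,s}$ numerically proportional to $\lambda_g$ exists if and only if $g\le2$.*

Part i) also says that no constraint cycle meets $\Delta_1$ properly. It fails in characteristic $p$, where the locus of $p$-rank zero represents a multiple of $\lambda_g$ and all its components contain smooth curves [10].

Part ii) follows from a classification that needs no completeness hypothesis in $\mathcal M_g$ or in the locus of compact type. Throughout, $A$ denotes an ample class.

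**Theorem 2.** *Let $g\ge3$, and let $Y\subset\overline{\mathcal M}_g$ be irreducible of dimension $n\ge g$ and meet $\mathcal M_g$. If $\lambda_gA^{n-g}\cdot Y=0$, then $n\le2g-3$. Equality holds exactly for the loci $\mathcal H_g(E,d)$.*

Our last result replaces the sphere conjecture. Let $\mathsf T_h(a_1,\dots,a_m)$ be the part of degree $2h$ of the double ramification cycle $\mathrm{DR}_h(a_1,-a_1,\dots,a_m,-a_m)$, which is a polynomial in the $a_i$. Let $\xi_m:\overline{\mathcal M}_{g-m,2m}\to\overline{\mathcal M}_g$ glue the points in pairs.

**Theorem 3.** *For $g\ge2$,*

$$\lambda_g=\sum_{m=1}^g\frac1{m!}\int_{\mathbb R_+^m}\xi_{m*}\mathsf T_{g-m}(a_1,\dots,a_m)\prod_{i=1}^m\frac{a_i\,da_i}{e^{2\pi a_i}-1},\tag{1}$$

*and every integrand is pseudoeffective. The term $m=g$ is $\xi_{g*}[\overline{\mathcal M}_{0,2g}]/(24^g\,g!)$. For $g=3$ a constraint cycle exists.*

Formula (1) is a short consequence of a theorem of Bae, Molcho and Pixton [11]; what we add is its positivity. The passage from a vanishing Chern class to a condition on tangent spaces is the method of [4]. The inequality in Theorem 2 uses Hopf's bound, as in Colombo and Pirola [12].

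The paper has three parts. Sections 2 and 3 translate intersection numbers into statements about products of differentials. Sections 4–6 identify the leading components of a constraint cycle and show that they force further ones. Section 7 proves Theorem 3, and Section 8 lists what remains open.

## 2 The Hodge bundle and its curvature

We use the following standard facts [5, 13, 14].

- The class $c(\mathbb E)$ restricts to a boundary stratum as the product of the classes of the components.
- $c(\mathbb E)c(\mathbb E^\vee)=1$. Hence $\lambda_g^2=0$, and $\mathrm{ch}_k(\mathbb E)=0$ for $k\ge2g$.
- $\mathrm{ch}_{2g-1}$ is a non-zero multiple of $\lambda_g\lambda_{g-1}$, which vanishes on the boundary of $\overline{\mathcal M}_{g,1}$.
- $\lambda_g\,\mathrm{ch}_{2g-3}$ is a non-zero multiple of $\lambda_g\lambda_{g-1}\lambda_{g-2}$, whose integral over $\overline{\mathcal M}_g$ is positive.
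- $\mathbb E$ is nef. Hence products of $\lambda$ classes and nef divisors are non-negative on effective cycles [15].

Let $Y$ be a smooth projective variety carrying a family of stable, possibly pointed, curves of genus $g$. Assume that the locus $U$ of compact type is non-empty and has normal crossings complement. Every subvariety not contained in $\Delta_0$ is the generically finite image of such a $Y$, and we use the same terminology for both.

The derivative of the period matrix along a tangent vector $v$ is a symmetric map $\varphi_v:\mathbb E\to\mathbb E^\vee$. For a smooth curve, $\langle\varphi_v\omega,\alpha\rangle=\langle v,\omega\alpha\rangle$. Call $Y$ *degenerate* if $v\mapsto\varphi_v\omega$ is not surjective at any point of $U$, for any $\omega$.

Let $\beta_\omega$ be the semipositive $(1,1)$-form $\|\varphi_v\omega\|^2$. By [4, Theorem 2.3 and Corollary 2.4], a positive multiple $\gamma_g$ of the average of $\beta_\omega^g$ over unit vectors $\omega$ is a polynomial in the Chern forms that represents $\lambda_g$. By [16], its extension by zero is a closed current on $Y$ in the class $\lambda_g$. Representing $A$ by a Fubini–Study form gives the following.

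**Lemma 1.** *If $Y$ is degenerate, then $\lambda_g=0$ in $H^*(Y,\mathbb Q)$. If $Y$ is non-degenerate and generically finite over moduli, then $\lambda_gA^{\dim Y-g}\cdot Y>0$.*

Degeneracy passes to the boundary.

**Lemma 2.** *If $Y$ is degenerate of dimension $n\ge g$, then $\delta_0\lambda_{g-1}A^{n-g}\cdot Y=0$.*

*Proof.* Suppose that $\lambda_{g-1}A^{n-g}\cdot B\ne0$ for a component $B=\{t=0\}$ of $Y\setminus U$. Then the general Jacobian over $B$ has torus rank one, and its abelian part is non-degenerate by Lemma 1. Near a general point of $B$ the period matrix is

$$\begin{pmatrix}\tau&z\\ z^T&u+\frac{m}{2\pi i}\log t\end{pmatrix},\qquad m>0,$$

with $\tau,z,u$ holomorphic. Choose $\omega$ such that $v\mapsto d\tau(v)\omega$ maps $TB$ onto $\mathbb C^{g-1}$, and apply the derivative of the period matrix to $(\omega,\epsilon)$.

At $t=0$, the field $t\partial_t$ gives $(0,\epsilon m/2\pi i)$, and $v\in TB$ gives $(d\tau(v)\omega+\epsilon\,dz(v),*)$. For small $\epsilon\ne0$ these vectors span $\mathbb C^g$. They still do at nearby points of $U$, a contradiction. ∎

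Put $h=g-1$ and write points of $\overline{\mathcal M}_{h,2}$ as $(D,x,y)$. Define

$$\Theta=\tfrac12(\psi_x+\psi_y)-\tfrac12\sum_{i=1}^{h-1}\delta_{i,\{x\}}.$$

The self-intersection formula [13] reads $\xi_1^*\delta_0=\delta_0-2\Theta$, so

$$\xi_1^*(\delta_0\lambda_{g-1})=-2\lambda_h\Theta.\tag{2}$$

On compact type, $\Theta$ is the pullback of the symmetric theta class by the section $x-y$ [17]. The curvature $\beta$ of its invariant metric is semipositive. The kernel of $\beta$ consists of the directions along which the real coordinates of $x-y$ in $H^1(D,\mathbb R)/H^1(D,\mathbb Z)$ are stationary.

For smooth $D$, let $\nu$ be the differential with residues $\pm1$ at $x,y$ and imaginary periods. By reciprocity, the periods of $\nu/2\pi i$ are those coordinates. Their derivative is a real class, which vanishes exactly when it pairs to zero with $H=H^0(K_D)$. Hence

$$\ker\beta=(\nu H)^\perp,\qquad\ker\beta_\omega=(\omega H)^\perp.\tag{3}$$

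**Lemma 3.** *Let $h\ge2$ and let $T\subset\overline{\mathcal M}_{h,2}$ be irreducible of dimension $2h-1$. Then $\lambda_h\Theta A^{h-2}\cdot T\ge0$. Suppose that equality holds, that $T$ meets $\mathcal M_{h,2}$, and that $T$ is non-degenerate. Then the conormal space $W\subset H^0(2K_D+x+y)$ at a general point satisfies*

$$\nu H\subset W+\omega H\quad\text{for general }\omega\in H.\tag{4}$$

*Proof.* If $T\subset\Delta_0$, the number is zero. Otherwise pass to $Y$ as above and put $S=\gamma_h\wedge A^{h-2}$. This closed positive current has no mass on $Y\setminus U$. Its class kills every component of $Y\setminus U$, since $\lambda_h$ vanishes there.

The logarithm of the invariant metric has at most logarithmic growth along $Y\setminus U$ [18, Theorem 1.1]. After adding a large multiple of the boundary, we can therefore write $\beta=\alpha+dd^cu$ on $U$. Here $u\to-\infty$ at the boundary, and $\alpha$ is a smooth closed form on $Y$ representing $\Theta$ plus a boundary divisor.

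Take a smooth convex function $\chi$ with $\chi'=0$ near $-\infty$ and $\chi'=1$ near $+\infty$. Then $\chi(u+k)$ is smooth on $Y$, and

$$\alpha+dd^c\chi(u+k)\ge(1-\chi')\alpha+\chi'\beta.$$

Pairing with $S$ and letting $k\to\infty$ gives

$$\lambda_h\Theta A^{h-2}\cdot Y\ge\int_US\wedge\beta\ge0.$$

In the case of equality, $\beta_\omega^h\wedge\beta=0$ at a general point, for all $\omega$. For general $\omega$ the form $\beta_\omega$ has rank $h$, so $\ker\beta_\omega\subset\ker\beta$ on $T$. By (3), this is (4). ∎

## 3 Products of holomorphic differentials

**Lemma 4.** *Let $C$ be an irreducible stable curve of arithmetic genus $g\ge3$, and put $H=H^0(\omega_C)$. Let $W\subset H^0(\omega_C^2)$ be a subspace with $W\cap\omega H\ne0$ for general $\omega\in H$. Then $\dim W\ge g$. If $\dim W=g$, every element of $W$ is a product of two elements of $H$. If moreover $C$ is not hyperelliptic, then $W=\eta H$ for some $\eta\in H$.*

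*Proof.* Multiplication $\mathbb PH\times\mathbb PH\to\mathbb PH^0(\omega_C^2)$ is a finite morphism, since it pulls $\mathcal O(1)$ back to an ample bundle. The preimage of $\mathbb PW$ has a component dominating the first factor. So $\dim W\ge g$, and in the case of equality that component maps onto $\mathbb PW$.

Now let $\dim W=g$ and let $C$ be non-hyperelliptic. For general points $p_1,\dots,p_{g-1}$ there are, up to scale, a unique $\omega\in H$ and a unique $w\in W$ vanishing at them. Since $W$ contains a multiple of $\omega$, we have $w=\omega\eta$. We show that the line $\mathbb C\eta$ does not depend on the points.

Fix $P=p_1+\dots+p_{g-2}$ and let $p_{g-1}$ vary. The pencils $H(-P)$ and $W(-P)$ define maps $f_1,f_2$ from the normalization of $C$ to $\mathbb P^1$. By the general position theorem [13], a general fibre of $f_1$ consists of $g$ points that span the corresponding canonical hyperplane. Since $\omega$ divides $w$, the map $f_2$ is constant on these fibres. Thus $f_2=R\circ f_1$ for a rational function $R$.

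Suppose $\deg R\ge2$. Then $w$ vanishes on a second fibre of $f_1$, cut out by some $\omega'\in H(-P)$ and disjoint from the zeros of $\omega$. So $\eta$ vanishes on that fibre and is proportional to $\omega'$. It follows that $w$ has a double zero at $p_1$. This is impossible in characteristic zero, because $p_1$ is a general point for the pencil $W(-p_2-\dots-p_{g-1})$.

Hence $\deg R=1$, and the two pencils have bases with $w_0/w_1=\omega_0/\omega_1$. So $\mathbb C\eta$ is independent of $p_{g-1}$, and by symmetry of every $p_i$. Therefore $\eta H\subset W$, and the dimensions agree. ∎

## 4 The components through smooth curves

*Proof of Theorem 2.* By Lemma 1, $Y$ is degenerate. At a general point $C$, this says that the conormal space $W\subset H^0(2K_C)$ meets every $\omega H$ non-trivially. Lemma 4 gives $n\le2g-3$. Assume equality.

The general curve is not hyperelliptic. Otherwise $W$ would contain the anti-invariant quadratic differentials, which are conormal to the hyperelliptic locus, whereas all products are invariant. So $W=\eta H$, where $\eta$ is a local holomorphic section of $\mathbb E$ on $Y$, unique up to scale.

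*The line $\mathbb C\eta$ is flat.* We have $\varphi_v\eta=0$ for all $v\in TY$, so the Gauss–Manin derivative $\nabla_v\eta$ lies in $H$. Flatness of $\nabla$ then gives

$$\varphi_u(\nabla_v\eta)=\varphi_v(\nabla_u\eta).\tag{5}$$

Let $r$ be the rank of the map $TY\to H/\mathbb C\eta$, $v\mapsto\nabla_v\eta$. Let $V\subset H$ be the $(r+1)$-dimensional preimage of its image. By (5), the kernel of this map annihilates $V\cdot H$. That kernel has dimension $2g-3-r$, so

$$\dim V\cdot H\le g+r.\tag{6}$$

Suppose $r\ge1$. Imposing vanishing at $r-1$ general points cuts $V$ down to a pencil $V_2$, with moving part $L$. The base-point-free pencil trick gives

$$\dim V_2\cdot H=2g-h^0(K_C-L)\ge g+2,$$

since $\deg L\ge2$ and $K_C$ is very ample. Releasing the points one at a time enlarges the product space each time. Thus $\dim V\cdot H\ge g+r+1$, contradicting (6). So $r=0$.

*The curves cover a fixed elliptic curve.* Over a dense open part of $Y$, the lines $\mathbb C\eta$ form a rank one sub-local system of $H^1(C,\mathbb C)$. Such a system has finite monodromy [19, 4.2.8]. After a finite cover, the theorem of the fixed part [19, 4.1.2] gives a non-zero constant rational Hodge substructure of $H^1(C)$.

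Any holomorphic form $\eta'$ in this substructure satisfies $\eta'H\subset W=\eta H$, and so is proportional to $\eta$. The substructure therefore has rank two, and the curves cover a fixed elliptic curve $E$. After an isogeny we may assume that the covers factor through no further isogeny. Covers with fewer than $2g-2$ branch points have fewer than $2g-3$ moduli. Hence $Y=\mathcal H_g(E,d)$.

Conversely, on $\mathcal H_g(E,d)$ the pullback $\eta$ of the differential of $E$ is flat. Every $\varphi_v\omega$ then annihilates $\eta$, so the locus is degenerate. ∎

Let $Z=\sum a_iZ_i$ be a constraint cycle with $g\ge3$. Since $\lambda_g^2=0$ and all terms are non-negative,

$$\lambda_gA^{g-3}\cdot Z_i=0\quad\text{for every }i.\tag{7}$$

With Theorem 2, this proves part ii) of Theorem 1.

## 5 The components through one-nodal curves

Equation (7) says nothing about components inside $\Delta_0$. For these we use the relation $\lambda_g\delta_0=0$, which gives

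$$\sum_ia_i\;\delta_0\lambda_{g-1}A^{g-3}\cdot Z_i=0.$$

The terms with $Z_i\not\subset\Delta_0$ vanish by (7) and Lemmas 1 and 2. For the others, write $Z_i=\xi_1(T_i)$ with $T_i$ irreducible. These terms are non-positive by (2) and Lemma 3. Hence each of them vanishes:

$$\lambda_h\Theta A^{h-2}\cdot T_i=0.\tag{8}$$

For $N\ge2$, let $\mathcal T_g(N)$ be the closure of the locus of curves $D/(x\sim y)$ with $D$ smooth and $x-y$ of exact order $N$ in the Jacobian of $D$.

**Proposition 5.** *Let $Z_0$ be a component of $Z$ whose general curve is irreducible with one node, and suppose $\mathrm{ch}_{2g-3}\cdot Z_0\ne0$. Then $Z_0=\mathcal T_g(N)$ for some $N$.*

*Proof.* Write $Z_0=\xi_1(T)$. The hypothesis says $\lambda_h\lambda_{h-1}\cdot T\ne0$, so $T$ is non-degenerate by Lemma 1. By (8), its $h$-dimensional conormal space $W$ satisfies (4).

On the general curve $C=D/(x\sim y)$, put

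$$\hat H=H\oplus\mathbb C\nu=H^0(\omega_C),\qquad\hat W=W\oplus\mathbb C\nu^2.$$

Both spaces have dimension $g$. By (4), multiplication by a general element $t\nu+\omega$ maps $\hat H$ into $\hat W+\omega H$. This space has dimension at most $g-1$ modulo $\hat W$. So $\hat W$ meets $(t\nu+\omega)\hat H$, and Lemma 4 applies.

The curve $C$ is not hyperelliptic. Otherwise $x$ and $y$ would be conjugate along $T$, and $W$ would contain the $(h-1)$-dimensional space of anti-invariant conormal vectors to that locus. Hence $\hat W=\eta\hat H$.

Since $\nu^2\in\hat W$, the form $\eta$ has poles. Scale it so that $\mu=\nu-\eta$ is holomorphic. Comparing the elements without double poles gives $W=\eta H$. Now (4) yields $\mu H\subset\eta H+\omega H$, and as $\mu H$ consists of holomorphic differentials,

$$\mu H+\omega H\subset\eta H(-x-y)+\omega H.$$

The right side has dimension at most $2h-2$, because $x$ and $y$ are not conjugate. If $\mu\ne0$, the left side has dimension $2h-1$, because a general $\omega$ shares no zero with $\mu$. So $\mu=0$ and $W=\nu H$.

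By (3), the real coordinates of $x-y$ are locally constant on $T$. The Jacobians have no fixed part, even after a finite cover, since $T$ is non-degenerate. Manin's kernel theorem [20] then shows that $x-y$ is torsion, say of order $N$.

Let $f:D\to\mathbb P^1$ have divisor $Nx-Ny$. Since $\dim T=2h-1$, the general $f$ has $2h$ further simple branch points. Any proper intermediate cover is therefore branched only over $0$ and $\infty$, which would make $f$ a power and lower the order. So the monodromy is primitive and contains a transposition, and hence is $S_N$.

Covers of $\mathbb P^1$ with monodromy $S_N$, two special fibres of given type, and a given number of simple branch points form an irreducible family [21]. Thus $Z_0=\mathcal T_g(N)$. ∎

## 6 The tails

Let $j_k:\overline{\mathcal M}_{k,1}\times\overline{\mathcal M}_{g-k,1}\to\overline{\mathcal M}_g$ be the gluing map.

**Lemma 6.** *Suppose that $Z$ has a component $Z_0$ of the form $\mathcal H_g(E,d)$ or $\mathcal T_g(d)$. Then for each $1\le k\le g-2$, the general curve of some component of $Z$ has a tail of genus $k$.*

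*Proof.* Consider the class

$$\ell_k=j_{k*}\big(\lambda_k\lambda_{k-1}\otimes A^{2(g-k)-3}\big).$$

Since $\lambda_k^2=0$, we have $\ell_k\cdot Z=\ell_k\lambda_g=0$.

Suppose that the general curve of $Z_i$ has no tail of genus $k$. We claim that $\ell_k\cdot Z_i\ge0$. Lift $Z_i$ to the stratum of its general dual graph, and pull $\ell_k$ back to that stratum. Two kinds of terms arise.

- Terms with a new node are supported on divisors that the lift meets properly. They are non-negative.
- Excess terms come from existing nodes that cut off a subcurve of genus $k$. That subcurve is singular by assumption, so $\lambda_k\lambda_{k-1}$ vanishes.

This proves the claim, and it remains to show that $\ell_k\cdot Z_0>0$.

Both kinds of locus are irreducible and parametrize covers with $2g-2$ simple branch points. We may therefore start from a cover in which all these points have monodromy $(1\,2)$. Over $E$, assign $(1\,2\cdots d)$ and the identity to the two generators of $\pi_1(E)$. Over $\mathbb P^1$, assign $(1\,2\cdots d)$ and its inverse to $0$ and $\infty$. In both cases the monodromy group is $S_d$.

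Let $2k+1$ of the branch points collide. The limiting admissible cover has a hyperelliptic tail of genus $k$, which is elliptic for $k=1$. The tail is attached at a Weierstrass point to a ramification point of a cover of the same kind with $2(g-k)-2$ branch points. The two parts vary independently.

So $j_k^{-1}(Z_0)$ has a component $\mathrm{Hyp}_k\times R$, with $\dim\mathrm{Hyp}_k=2k-1$ and $\dim R=2(g-k)-3$. The integral of $\lambda_k\lambda_{k-1}$ over $\mathrm{Hyp}_k$ is positive [5], and $A$ is ample on $R$. All other components contribute non-negatively. ∎

Not every component can lie in $\Delta_1$, as the next lemma shows.

**Lemma 7.** *For each $g\ge2$ there is a class $\epsilon_g$ of codimension $2g-3$ with $j_1^*\epsilon_g=0$ and $\int\lambda_g\epsilon_g\ne0$.*

*Proof.* Put $L=12\lambda_1-\delta_0$. It vanishes on $\overline{\mathcal M}_{1,1}$, so $j_1^*L=1\otimes L$. For $g=2$, take $\epsilon_2=L$.

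On $\overline{\mathcal M}_2$ we have $10\lambda_1=\delta_0+2\delta_1$, so $L=2\lambda_1+2\delta_1$. Also $L\delta_1=0$ and $\lambda_1^2\delta_0=0$. Hence $L^3=48\lambda_1^3$, while $\mathrm{ch}_3=-\lambda_1^3/12$.

On $\overline{\mathcal M}_3$, take $\epsilon_3=L^3+576\,\mathrm{ch}_3$. Its restriction by $j_1$ is pulled back from the same class on $\overline{\mathcal M}_2$, which is zero by the previous paragraph. Moreover,

$$\lambda_3\epsilon_3=(1728-48)\lambda_3\lambda_1^3\ne0.$$

For $g\ge4$, write $g=a+b$ with $a,b\ge2$ and set

$$\epsilon_g=j_{a*}\big(\psi\,\pi^*\epsilon_a\otimes\psi\,\pi^*\epsilon_b\big),$$

where $\pi$ forgets the marked point. Then

$$\int\lambda_g\epsilon_g=(2a-2)(2b-2)\int\lambda_a\epsilon_a\int\lambda_b\epsilon_b\ne0.$$

A node cutting off genus one must cut off an unmarked subcurve of one of the two sides. There $\epsilon_a$ or $\epsilon_b$ vanishes, so $j_1^*\epsilon_g=0$. ∎

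*Proof of Theorem 1.* By Lemma 7, some component is not contained in $\Delta_1$.

Suppose that no component is contained in $\Delta_1$. Since $\int\lambda_g\,\mathrm{ch}_{2g-3}\ne0$, some component $Z_0$ has $\mathrm{ch}_{2g-3}\cdot Z_0\ne0$. Its general curve must then have a component of geometric genus at least $g-1$. Outside $\Delta_1$, such a curve is smooth or is irreducible with one node.

By part ii) and Proposition 5, $Z_0$ is some $\mathcal H_g(E,d)$ or $\mathcal T_g(N)$. Lemma 6 with $k=1$ now produces a component in $\Delta_1$, a contradiction. This proves i).

The first assertion of iii) follows from ii) and Lemma 6. A curve of genus $g$ cannot have tails of two different genera that are both at least $g/2$. The values $\lceil g/2\rceil\le k\le g-2$ therefore give $\lfloor g/2\rfloor-1$ distinct boundary components. Together with the component meeting $\mathcal M_g$, there are at least $\lfloor g/2\rfloor$. ∎

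*Proof of the Corollary.* For $g=1$, take a general fibre of the $j$-invariant. For $g=2$ we have $2\lambda_2=\lambda_1^2$, with $\lambda_1$ semiample and big. Take the preimage of a general complete intersection of two members of $|m\lambda_1|$.

For $g\ge3$, let $V$ be such a subvariety and let $\pi$ forget all the points. Since $\lambda_g\,\pi^*A^{2g-2}=0$, we have $\dim\pi(V)\le2g-3$. Cut $V$ with $s$ general ample divisors and push forward. The result is a positive multiple of a constraint cycle, supported on the irreducible variety $\pi(V)$. This contradicts Theorem 1 i). ∎

## 7 Geometrical interpretation

The space of nodal spheres cannot represent $\lambda_g$ by itself for $g\ge2$, since $\mathrm{ch}_{2g-3}$ vanishes on it. We now show that it is one term of a positive formula.

*Proof of Theorem 3.* Let $\widetilde{\mathrm{DR}}_h$ denote the part of degree $2h$ of $\mathrm{DR}_h$. By [11, Theorem 6.1],

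$$\mathrm{DR}_g(\mathbf a)=\sum_{m=0}^g\frac{1}{2^mm!}\,\xi_{m*}\!\!\sum_{k_1,\dots,k_m\ge1}\!\!k_1\cdots k_m\,\widetilde{\mathrm{DR}}_{g-m}(\mathbf a,k_1,-k_1,\dots,k_m,-k_m),\tag{9}$$

where $\sum_kk^{e}$ means $\zeta(-e)$.

Take $\mathbf a$ empty. The left side is $(-1)^g\lambda_g$ [8], and the term $m=0$ vanishes. After gluing, the polynomial $\mathsf T_{g-m}$ is even in each variable. Its monomials are thus $\prod k_i^{2e_i}$ with $\sum(e_i+1)=g$. Since

$$\tfrac12\zeta(-1-2e)=(-1)^{e+1}\int_0^\infty\frac{a^{2e+1}\,da}{e^{2\pi a}-1},$$

the signs multiply to $(-1)^g$, and (1) follows. For $m=g$ the integrand is constant, and each integral equals $1/24$.

For positivity, let the $a_i$ be positive integers. Consider the $1$-twisted double ramification class in genus $h$ with parts

$$(Na_1+2h-2+2m,\,-Na_1,\,Na_2,\,-Na_2,\,\dots).$$

For large $N$ it is effective, being a positively weighted fundamental class of a space of twisted meromorphic canonical divisors [22]. The twisted class is a polynomial of degree at most $2h$ in the twist and the parts (see [11]). Dividing by $N^{2h}$ and letting $N\to\infty$ gives $\mathsf T_h(a)$. So $\mathsf T_h(a)$ is pseudoeffective, and by homogeneity and continuity this holds for all real $a_i\ge0$.

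Finally let $g=3$, and put $X=\xi_{2*}\mathsf T_1(1,0)$ and $S=\xi_{3*}[\overline{\mathcal M}_{0,6}]$. Formula (1), and formula (9) for $\mathrm{DR}_2(1,-1)$, give

$$\lambda_3=\frac{\xi_{1*}\mathsf T_2(1)}{504}+\frac{X}{5760}+\frac S{82944},$$

$$\xi_{1*}\mathrm{DR}_2(1,-1)=\xi_{1*}\mathsf T_2(1)-\frac{3X}{80}+\frac S{1152}.$$

Hence

$$504\,\lambda_3=\xi_{1*}\mathrm{DR}_2(1,-1)+\tfrac18X+\tfrac1{192}S.$$

Let $\sigma:\overline{\mathcal M}_{2,1}\to\overline{\mathcal M}_{2,2}$ attach a two-pointed sphere. The space of degree one rubber maps has two components. The one with two contracted elliptic curves has the expected dimension. The one with a contracted curve of genus two has obstruction line $\mathbb E^\vee/T_p$ outside codimension two. Thus $\mathrm{DR}_2(1,-1)-\sigma_*(\psi-\lambda_1)$ is effective.

The class $\mathsf T_1(1,0)$ is the pullback of $\lambda_1+\delta_{0,\{1,2\}}$ from $\overline{\mathcal M}_{1,2}$. So $X-2\xi_{1*}\sigma_*\delta_0$ is effective. It remains to note that on $\overline{\mathcal M}_{2,1}$,

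$$\psi-\lambda_1+\tfrac14\delta_0=\tfrac13\mathcal W+\tfrac15\delta_1+\tfrac{11}{60}\delta_0,$$

where $\mathcal W=3\psi-\lambda_1-\delta_1$ is the Weierstrass divisor. Therefore $\lambda_3$ is effective. ∎

## 8 Outlook and open questions

The class $\lambda_g$ is always a limit of effective cycles. It is the class of an irreducible subvariety, up to a multiple, only for $g\le2$. In genus three it is represented by a reducible cycle, as Theorem 1 requires.

We have not decided whether a constraint cycle exists for $g\ge4$. By Theorem 3, it would suffice to show that the classes $\mathsf T_h(a)$ are effective. We also do not know whether the bound $\lfloor g/2\rfloor$ holds for every constraint cycle supported on the boundary. By Lemma 6 it holds as soon as some $\mathcal T_g(N)$ occurs as a component.
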